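\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf Short Proofs of Two Invariance Theorems for Hunt's Hypothesis (H)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hunt's hypothesis (H) requires the semipolar sets of a Markov
process to be polar. Hu, Sun and Wang proved that, for standard processes,
(H) is preserved by a locally absolutely continuous change of measure and is
unaffected by subordination with positive drift. We give short proofs of both
theorems in full generality. For the first, we kill the process at an
independent exponential time and apply Fubini's theorem. This replaces the
passage through open sets, compact sets and a Choquet capacity in the
original proof. For the second, an elementary estimate replaces the theorem
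on the renewal density of a subordinator.
\end{abstract}

\section{Introduction and main results}

The potential theory of Markov processes has two basic notions of small set,
polar and semipolar. They agree for Brownian motion and differ for uniform
motion on the line. Hunt's hypothesis (H) singles out the processes for which
they agree. For the general theory, and for the links between (H) and the
classical potential principles, see Blumenthal and Getoor \cite{BG68}.

Throughout, $E$ is a locally compact Hausdorff space with a countable base,
$\mathcal B$ is its Borel $\sigma$-algebra, and $\Delta$ is the cemetery
point. Standard processes are those of \cite{BG68}. As usual, we discard the
null set of paths that are not right continuous. For a standard process
$X=(X_t,P^x)$ and $C\subset E$, put
$$
T_C=\inf\{t>0:X_t\in C\},\qquad D_C=\inf\{t\ge0:X_t\in C\}.
$$
The set $C$ is \emph{nearly Borel} if, for each finite measure $\mu$ on $E$,
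there are Borel sets $B\subset C\subset B'$ with
$P^\mu(D_{B'\setminus B}<\infty)=0$. Given a measure $m$ on $(E,\mathcal B)$,
a set is called
\begin{itemize}
\item \emph{thin} if it lies in a nearly Borel $C$ with $P^x(T_C=0)=0$ for
all $x\in E$;
\item \emph{polar} if it lies in a nearly Borel $C$ with $P^x(T_C<\infty)=0$
for all $x\in E$, and \emph{$m$-essentially polar} if this is required only
for $m$-a.e.\ $x$;
\item \emph{semipolar} if countably many thin sets cover it.
\end{itemize}
Hypothesis (H) asks that all semipolar sets be polar, and $(H_m)$ asks that
they be $m$-essentially polar.

Much of the work on (H) concerns Getoor's conjecture that it holds for
essentially all L\'evy processes. The survey of Hu and Sun \cite{HS21}
describes the positive results. Sun \cite{S26a,S26b} has recently constructed
driftless subordinators for which (H) fails.

Our subject is a pair of theorems of Hu, Sun and Wang \cite{HSW} on general
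standard processes. In the first, two processes share a sample space
$\Omega$, shifts $\theta_t$, and coordinates
$Z_t:\Omega\to E\cup\{\Delta\}$. We write
$$
\mathcal F^0=\sigma(Z_s:s\ge0),\qquad \mathcal F^0_t=\sigma(Z_s:s\le t),
\qquad \zeta=\inf\{t:Z_t=\Delta\}.
$$

\begin{thm}[{\cite[Theorem 1.1]{HSW}}]\label{thm-ac}
Consider standard processes
$$
X=(\Omega,\mathcal M^X,\mathcal M^X_t,Z_t,\theta_t,P^x),\qquad
Y=(\Omega,\mathcal M^Y,\mathcal M^Y_t,Z_t,\theta_t,Q^x)
$$
on $E$, with $\mathcal F^0\subset\mathcal M^X\cap\mathcal M^Y$ and
$\mathcal F^0_t\subset\mathcal M^X_t\cap\mathcal M^Y_t$ for all $t\ge 0$.
Assume that
\begin{equation}\label{ac}
Q^x|_{\mathcal F^0_t}\ll P^x|_{\mathcal F^0_t}\ \text{ on }\{t<\zeta\},
\qquad x\in E,\ t>0.
\end{equation}

(i) If (H) holds for $X$, then it holds for $Y$.

(ii) For every measure $m$ on $(E,\mathcal B)$, if $(H_m)$ holds for $X$,
then it holds for $Y$.
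\end{thm}

The second theorem concerns the standard process $(X_{\tau_t})$ obtained from
$X$ and an independent subordinator $\tau$, that is, an increasing L\'evy
process started at $0$. Glover and Rao \cite{GR86} showed that this process
satisfies (H) whenever $\tau$ does. A subordinator with positive drift never
satisfies (H) (\cite[Proposition 1.6]{HS12}), and in that case the answer
depends on $X$ alone.

\begin{thm}[{\cite[Theorem 1.3]{HSW}}]\label{thm-sub}
Let $Y_t=X_{\tau_t}$, where $X$ is a standard process on $E$ and $\tau$ is
any independent subordinator with positive drift.

(i) (H) holds for $X$ if and only if it holds for $Y$.

(ii) For every measure $m$ on $(E,\mathcal B)$, $(H_m)$ holds for $X$ if and
only if it holds for $Y$.
\end{thm}

To our knowledge, the only proofs in the literature are those of \cite{HSW}.
We keep their plan, which is to carry thinness from $Y$ to $X$ by the
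zero-one law and then carry polarity back. The difficulty in Theorem
\ref{thm-ac} is that hitting times are stopping times only for the augmented
filtration. That filtration contains null sets from the whole future, and
(\ref{ac}) need not extend to it. In \cite[Lemma 2.2]{HSW} this is overcome
by treating open sets, then compact sets through quasi-left continuity, and
finally Borel sets through a Choquet capacity built from $P^x+Q^x$.

We need none of these three steps. A process killed at time $t$ records
nothing after $t$. Hence each null set of the exponentially killed process
splits, according to the killing time, into null sets to which (\ref{ac})
applies directly. Our one input on hitting times is their measurability for a
single standard process. This classical fact is itself proved by
capacitability, but it is already needed to define thin and polar sets, and
\cite{HSW} uses it in addition to the three steps above.

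Exponential killing is an old device (\cite[Section III.3]{BG68}). The
conflict between augmentation and local absolute continuity is also familiar.
Bichteler \cite{Bi02} and Najnudel and Nikeghbali \cite{NN11} resolve it by
adding only the null sets that come from finite horizons. Our Lemma
\ref{lem-kill} could be reached along those lines, using the general d\'ebut
or measurable projection theorem. Killing serves the same purpose as a finite
horizon while staying within the class of standard processes, so no further
measurability theorem is required.

Section \ref{sec-ac} contains the proof of Theorem \ref{thm-ac}. Its last
step is a comparison principle, which Section \ref{sec-sub} uses again to
prove Theorem \ref{thm-sub}. No result of \cite{HSW} is assumed.

\section{Proof of Theorem \ref{thm-ac}}\label{sec-ac}

\subsection{Preliminary lemmas}

We use two textbook facts about a standard process $X=(X_t,P^x)$ with sample
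space $\Omega$.

\begin{itemize}
\item[(F1)] (\cite[I.10.7 and I.5.17]{BG68}) For $B\in\mathcal B$, the times
$T_B$ and $D_B$ are stopping times of the augmented natural filtration. In
particular, for each $x$ they are measurable for the $P^x$-completion of
$\sigma(X_s:s\ge0)$. By Blumenthal's zero-one law, $P^x(T_B=0)\in\{0,1\}$.

\item[(F2)] (\cite[Corollary III.3.16]{BG68}, for the multiplicative
functional $e^{-t}$) Killing $X$ at an independent exponential time gives a
standard process. It is defined on $\Omega\times[0,\infty]$ by
$$
\hat X_s(\omega,t)=
\begin{cases}X_s(\omega),&s<t,\\ \Delta,&s\ge t,\end{cases}
\qquad \hat P^x=P^x\otimes e^{-t}dt.
$$
\end{itemize}

For standard processes $X=(X_t,P^x)$ and $Y=(Y_t,Q^x)$ on $E$, possibly on
different sample spaces, consider the condition
\begin{equation}\tag{C}
P^x(T_B=c)=1\ \Longrightarrow\ Q^x(T_B=c)=1
\qquad (B\in\mathcal B,\ x\in E,\ c\in\{0,\infty\}).
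\end{equation}
Here and below, hitting times refer to $X$ under $P^x$ and to $Y$ under
$Q^x$. By the zero-one law, the case $c=0$ gives
\begin{equation}\label{thin}
Q^x(T_B=0)=0\ \Longrightarrow\ P^x(T_B=0)=0
\qquad (B\in\mathcal B,\ x\in E).
\end{equation}

\begin{lem}\label{lem-kill}
The processes in Theorem \ref{thm-ac} satisfy (C).
\end{lem}

\begin{proof}
Let $P^x(T_B=c)=1$, and kill $X$ as in (F2). The killed process hits $B$ at
time
$$
\hat T_B(\omega,t)=
\begin{cases}T_B(\omega),&T_B(\omega)<t,\\ \infty,&T_B(\omega)\ge t.
\end{cases}
$$
Since $c$ is $0$ or $\infty$, we have $\hat T_B=c$, $\hat P^x$-a.s. By (F1)
\emph{for the killed process}, there is a set
$\Gamma\in\sigma(\hat X_s:s\ge0)$ such that
$$
\{\hat T_B\ne c\}\subset\Gamma,\qquad \hat P^x(\Gamma)=0.
$$
For fixed $t$, each map $\hat X_s(\cdot,t)$ is either $Z_s$ with $s<t$ or the
constant $\Delta$. So the section $\Gamma_t=\{\omega:(\omega,t)\in\Gamma\}$
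belongs to $\mathcal F^0_t$. By Fubini's theorem, $P^x(\Gamma_t)=0$ for
Lebesgue-a.e.\ $t$, and hence for all $t$ in a countable dense set
$J\subset(0,\infty)$. By (\ref{ac}), the set
$$
\Lambda=\bigcup_{t\in J}\bigl(\Gamma_t\cap\{t<\zeta\}\bigr)
$$
is $Q^x$-null.

Now take $\omega$ with $\zeta(\omega)>0$ and $T_B(\omega)\ne c$. If $c=0$,
choose $t\in J$ with $t<T_B(\omega)\wedge\zeta(\omega)$. If $c=\infty$, the
path visits $B$, necessarily before $\zeta(\omega)$, and we choose $t\in J$
with $T_B(\omega)<t<\zeta(\omega)$. In both cases $\hat T_B(\omega,t)\ne c$,
so $\omega\in\Lambda$. As $Q^x(\zeta>0)=1$, it follows that
$Q^x(T_B\ne c)=0$.
\end{proof}

The second lemma is not needed for (H), nor for $(H_m)$ with $\sigma$-finite
$m$. We include it because the theorems allow an arbitrary $m$, whereas the
definition of a nearly Borel set involves only finite initial measures. (This
case is not discussed separately in \cite{HSW}.) The proof is an exhaustion
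argument of the usual kind.

\begin{lem}\label{lem-nb}
Under (C), a set $C$ that is nearly Borel for $Y$ is nearly Borel for $X$.
\end{lem}

\begin{proof}
Call $B'\setminus B$ a \emph{gap} if $B,B'\in\mathcal B$ and
$B\subset C\subset B'$. Fix a finite measure $\mu$. A countable intersection
of gaps is a gap, so some gap $N$ minimizes $\int e^{-D_N}dP^\mu$. Put
$S=D_N$ and $\nu=P^\mu(X_S\in\cdot\,,\,S<\infty)$.

By assumption there is a gap $N'$ with $Q^\nu(D_{N'}<\infty)=0$, and we may
take $N'\subset N$. For $\nu$-a.e.\ $y$ we have $y\notin N'$ and
$Q^y(T_{N'}=0)=0$, so $P^y(D_{N'}=0)=0$ by (\ref{thin}). The strong Markov
property gives
$$
D_{N'}=S+D_{N'}\circ\theta_S>S\qquad P^\mu\text{-a.s.\ on }\{S<\infty\}.
$$
The minimality of $N$ therefore forces $P^\mu(D_N<\infty)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ac}}

By Lemma \ref{lem-kill}, the theorem is a special case of the following
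comparison principle.

\begin{pro}\label{pro-comp}
Let $X$ and $Y$ be standard processes on $E$ satisfying (C), and let $m$ be
any measure on $(E,\mathcal B)$. Then each of (H) and $(H_m)$ passes from $X$
to $Y$.
\end{pro}

\begin{proof}
The classes of polar and of $m$-essentially polar sets are closed under
countable unions. So it suffices to treat a set $C$ that is nearly Borel for
$Y$ and has $Q^x(T_C=0)=0$ for all $x$. By (\ref{thin}), every Borel subset
of $C$ is thin for $X$.

(i) Assume (H) for $X$. Given $x$, choose a Borel set $B\subset C$ with
$T_B=T_C$, $Q^x$-a.s. Then $B$ is polar for $X$, and (C) gives
$$
Q^x(T_C<\infty)=Q^x(T_B<\infty)=0.
$$
Thus $C$ is polar for $Y$.

(ii) Assume $(H_m)$ for $X$. If $m$ is $\sigma$-finite, choose $B$ as in (i)
for $Q^\mu$, where $\mu$ is a finite measure equivalent to $m$. Then $B$ is
$m$-essentially polar for $X$, and the display above holds for $m$-a.e.\ $x$.

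For general $m$, Lemma \ref{lem-nb} shows that $C$ is nearly Borel for both
processes. Given $x$, choose a Borel subset of $C$ as in (i) for each of
$P^x$ and $Q^x$. Their union $B$ satisfies $T_B=T_C$ a.s.\ under both
measures. Consequently (\ref{thin}) and (C) hold with $C$ in place of $B$. By
the former, $C$ is thin for $X$, and so $m$-essentially polar for $X$. By the
latter, it is $m$-essentially polar for $Y$.
\end{proof}

\section{Proof of Theorem \ref{thm-sub}}\label{sec-sub}

Let $\tau$ have drift $d>0$ and L\'evy measure $\Pi$, so that
$\int(r\wedge1)\,\Pi(dr)<\infty$ and
\begin{equation}\label{speed}
\tau_t-\tau_s\ge d(t-s),\qquad 0\le s\le t.
\end{equation}
Write $\mathbb P$ for the law of $\tau$ and $\mathbb E$ for its expectation.
Then $Y$ is governed by $Q^x=P^x\otimes\mathbb P$. Put
$$
p(y)=\mathbb P(\tau_t=y\text{ for some }t>0),\qquad y>0.
$$

The next lemma is classical. In \cite{HSW} it is drawn from
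\cite[Theorem III.5]{Be96}, which identifies $p/d$ as a continuous positive
renewal density. We need only the following crude form of the standard first
passage computation (cf.\ \cite[Section III.2]{Be96}).

\begin{lem}\label{lem-p}
We have $p(0+)=1$, and $p(y)>0$ for all $y>0$.
\end{lem}

\begin{proof}
Let $\sigma=\inf\{t:\tau_t>y\}$. By (\ref{speed}), $\sigma$ is finite, and
$\tau$ hits $y$ exactly when $\tau_\sigma=y$. Otherwise
$\tau_{\sigma-}\le y<\tau_\sigma$. Again by (\ref{speed}), $\tau$ spends time
at most $\ell/d$ in an interval of length $\ell$. The compensation formula
for the Poisson point process of jumps gives
\begin{align*}
1-p(y)&\le\mathbb E\sum_{t>0}1_{\{\tau_{t-}\le y<\tau_t\}}
=\int\Pi(dr)\,\mathbb E\int_0^\infty1_{\{y-r<\tau_t\le y\}}\,dt\\
&\le\frac1d\int(r\wedge y)\,\Pi(dr).
\end{align*}
This tends to $0$ as $y\downarrow0$, by dominated convergence. The strong
Markov property at $\sigma$ gives $p(y+z)\ge p(y)p(z)$. Hence
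$p(y)\ge p(y/n)^n>0$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sub}]
Fix $B\in\mathcal B$ and $x\in E$. Let $V=\{y>0:X_y\in B\}$. The hitting
times of $B$ by $X$ and $Y$ are
$$
T=\inf V,\qquad T'=\inf\{t>0:\tau_t\in V\}.
$$
By (F1) for $Y$, the time $T'$ is measurable for the completion of
$P^x\otimes\mathbb P$. So for $P^x$-a.e.\ path of $X$ it is a
$\mathbb P$-measurable function of $\tau$. Fix such a path. By (\ref{speed}),
\begin{equation}\label{hit}
\mathbb P(T'\le y/d)\ge p(y),\qquad y\in V.
\end{equation}

If $T=0$, let $y\downarrow0$ along $V$ in (\ref{hit}). Lemma \ref{lem-p}
gives $\mathbb P(T'=0)=1$. If $T>0$, then $T'>0$, because $\tau_{0+}=0$. If
$T=\infty$, then $V$ is empty and $T'=\infty$. If $T<\infty$, then
(\ref{hit}) and Lemma \ref{lem-p} give $\mathbb P(T'<\infty)>0$. In short,
$$
T=c\iff\mathbb P(T'=c)=1,\qquad c\in\{0,\infty\}.
$$
By Fubini's theorem, $P^x(T=c)=1$ if and only if $Q^x(T'=c)=1$. Thus (C)
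holds both for the pair $(X,Y)$ and for the pair $(Y,X)$, and Proposition
\ref{pro-comp} yields (i) and (ii).
\end{proof}

\end{document}
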